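\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\TM}{T_M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spinc}{spin$^{\C}$}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Spinors as automorphisms, from the norm identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
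\keywords{spinor, four-manifold, almost-complex, K\"ahler, symplectic}
\subjclass[2020]{Primary 53C27; Secondary 32Q60, 53D05}

\begin{abstract}
Scorpan identified the self-dual spinors of an almost-Hermitian $4$-manifold
with the self-dual conformal transformations of its tangent spaces, and used
this to describe the K\"ahler forms in a conformal class. We give short,
coordinate-free proofs of both theorems, starting from the identity
$|v\cdot\phi|=|v|\,|\phi|$. The same identity yields his characterization of
symplectic forms.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the pair of main theorems of Scorpan's paper
\cite{S2}. One is a dictionary between spinors and endomorphisms of the tangent
bundle, and the other uses the dictionary to classify K\"ahler forms. We prove
both in full, assuming only the basic properties of spinor bundles.

\bigskip

Throughout, $(M,g)$ is an oriented Riemannian $4$-manifold with Levi-Civita
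connection $\nabla$, and $J$ is an orthogonal almost-complex structure inducing
the orientation, with fundamental form $\omega=g(J\cdot,\cdot)$. We write
$\W^\pm$ for the spinor bundles of the \spinc-structure of $J$, and
$\sigma:\W^+\to\Lambda^+$ for the squaring map.

The dictionary (Theorem~\ref{thm-dict} below) says that $\W^-$ is $(\TM,J)$,
that $\W^+$ is the bundle of self-dual conformal maps $\phi:\TM\to\TM$, and that
\[ v\cdot\phi=\phi(v),\qquad\qquad \sigma(\phi)=\tfrac14\,\phi^*\omega. \]

For the second theorem, call a connection $\tn$ on $\W^-=\TM$ \emph{admissible}
when it preserves $g$ and $J$, and put
\begin{equation}\label{eq-leibniz}
 (\bn_X\phi)(Y)=\tn_X(\phi Y)-\phi(\nabla_XY).
\end{equation}
A gauge transformation $f:M\to S^1$ sends $(\phi,\tn)$ to
$(f\phi,\,f\tn f^{-1})$. A nowhere-zero self-dual form can be written in exactly
one way as $\alpha=h_\alpha(I_\alpha\cdot,\cdot)$, with $h_\alpha$ a metric
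conformal to $g$ and $I_\alpha$ an orthogonal almost-complex structure. Set
$c_1(\alpha)=c_1(\TM,I_\alpha)$. The form $\alpha$ is \emph{K\"ahler} when the
Levi-Civita connection of $h_\alpha$ preserves $I_\alpha$.

\begin{theorem}[{\cite[Theorem 1.2]{S2}}]\label{thm-kahler}
Consider the pairs $(\phi,\tn)$, formed by a nowhere-zero $\phi\in\Gamma(\W^+)$
and an admissible connection, that satisfy
\begin{equation}\label{eq-symm}
 (\bn_X\phi)(Y)=(\bn_Y\phi)(X)\qquad\text{for all }X,Y.
\end{equation}
If $H^2(M;\Z)$ is free of $2$-torsion, then $(\phi,\tn)\mapsto\sigma(\phi)$ maps
their gauge classes bijectively onto the K\"ahler forms $\alpha$ of metrics
conformal to $g$ that have $c_1(\alpha)=c_1(\omega)$.
\end{theorem}

We also recover the symplectic application.

\begin{corollary}[{\cite[Corollary 1.3]{S2}}]\label{cor-symp}
Consider the admissible connections that agree with $\nabla$ on $\Lambda^-$.
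Then $d\omega=0$ exactly when one of them minimizes, at every point, both the
distance to $\nabla$ and the norm of the torsion.
\end{corollary}

\bigskip

In \cite{S2} the dictionary is obtained by comparing quaternionic cocycles,
writing the Clifford action with Pauli matrices, and computing how $2$-forms act
on endomorphisms. (Its Remark~2.3 gets the bundle isomorphisms alone more
quickly, from a splitting used by Taubes.) We reverse the order. The rule
$\phi(v)=v\cdot\phi$ is taken as a definition, and the norm identity then
determines which endomorphisms occur.

The proof of Theorem~\ref{thm-kahler} in \cite{S2} also rests on a lifting
theorem for $\sigma$, established in \cite[\S\S1--2]{S1} by intersection theory
in the twistor space. We replace that argument by one remark: evaluation is an
isomorphism $L_\alpha\otimes(\TM,I_\alpha)\to(\TM,J)$, where $L_\alpha$ is an
eigenline bundle of $\alpha$. The remaining step, which reads \eqref{eq-symm} as
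the vanishing of a torsion, is Scorpan's, and we keep it.

The tools are classical. The link between unit spinors and almost-complex
structures is in \cite[\S2]{KM}, and the spinor $u$ used below appears in
\cite[Remark~2.1]{S1}. Normalizing a norm-multiplicative product so that it
contains the identity, and then polarizing, goes back to Hurwitz \cite{H}; see
\cite{SW} for related uses of a unit spinor in dimensions $7$ and $8$. The circle
bundle of $L_\alpha$ is the obstruction bundle of \cite[\S2]{S1} (compare
\cite{L}), and our isomorphism is an instance of the familiar fact that two
\spinc-structures differ by a line bundle. What we contribute is the shorter
route; the statements are Scorpan's.

\bigskip

Section~2 proves the dictionary. Section~3 proves Theorem~\ref{thm-kahler} and
then turns to symplectic forms.

\section{Dictionary}

All inner products are real. The metric identifies vectors with $1$-forms, and
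$2$-forms with skew endomorphisms through $\beta(v,w)=g(\beta v,w)$. The
orthogonal complex structures of a tangent space then make up the two spheres of
radius $\sqrt2$ in $\Lambda^+$ and $\Lambda^-$, according to the orientation
they induce.

A \emph{self-dual conformal map} rotates two orthogonal planes through a common
angle $t$, compatibly with the orientation, and rescales by some $r\ge0$. In
other words, it is $r(\cos t\;\id+\sin t\;I)$ for a complex structure
$I\in\Lambda^+$. These maps therefore form the bundle
\[ PSO^+(\TM)=\R\,\id\oplus\Lambda^+\ \subset\ \End(\TM). \]
Its norm is the stretching factor $r$, and its complex structure is
$\phi\mapsto J\circ\phi$.

\bigskip

We recall what we need about spinors (see \cite{LM,M}). The bundles $\W^\pm$ are
Hermitian of complex rank $2$. Clifford multiplication by a vector is
complex-linear, interchanges them, and satisfies
$v\cdot v\cdot\phi=-|v|^2\phi$ and
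\begin{equation}\label{eq-norm}
 |v\cdot\phi|=|v|\,|\phi|.
\end{equation}
Two-forms act by $(v\wedge w)\cdot\phi=v\cdot w\cdot\phi$ for $v\perp w$, and
this identifies $i\Lambda^+$ with the traceless Hermitian endomorphisms of
$\W^+$. By definition, $i\sigma(\phi)$ is the traceless part of
$\phi\otimes\phi^*$. A traceless Hermitian endomorphism of $\C^2$ is determined
by one eigenvector and its eigenvalue. So, for $\alpha\in\Lambda^+$ and
$\phi\ne0$,
\begin{equation}\label{eq-square}
 \alpha=\sigma(\phi)\quad\iff\quad i\alpha\cdot\phi=\tfrac12|\phi|^2\phi.
\end{equation}

This much holds for every \spinc-structure. The one induced by $J$ comes with a
unit section $u$ of $\W^+$ such that
\begin{equation}\label{eq-unit}
 (Jv)\cdot u=i\,v\cdot u.
\end{equation}
Indeed, its structure group $U(2)$ acts by $1\oplus\det$ on the fiber of $\W^+$,
and by the standard representation on those of $\TM$ and $\W^-$. The trivial
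summand provides $u$, and \eqref{eq-unit} is the equivariance of Clifford
multiplication under the scalar $i\in U(2)$. (In the model
$\W^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$, $u$ is the function $1$.)

\begin{theorem}[{\cite[Theorem 2.1]{S2}}]\label{thm-dict}
For the \spinc-structure induced by $J$:

\smallskip
{\bf A.} There are natural isomorphisms of Hermitian bundles
$\W^-\cong(\TM,J)$ and $\W^+\cong PSO^+(\TM)$.

{\bf B.} Under them, $v\cdot\phi=\phi(v)$.

{\bf C.} Under them, $\sigma(\phi)=\frac14\phi^*\omega$, where
$(\phi^*\omega)(v,w)=\omega(\phi v,\phi w)$.
\end{theorem}

\begin{proof}[Proof of \ref{thm-dict}.A and \ref{thm-dict}.B]
By \eqref{eq-norm} and \eqref{eq-unit}, $v\mapsto v\cdot u$ is a complex-linear
isometry $(\TM,J)\to\W^-$. It is onto because the ranks agree. Identify the two
bundles through it, and let each $\phi\in\W^+$ act on $\TM$ by
$\phi(v):=v\cdot\phi$. Then (B) holds by definition, $u$ acts as $\id$, and
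$i\phi$ acts as $J\circ\phi$. By \eqref{eq-norm}, $\phi$ stretches every vector
by $|\phi|$. So $\W^+$ embeds in $\End(\TM)$ with the required norm and complex
structure, and it remains to find its image.

Work in one fiber, and let $\phi\perp u$ be a unit spinor. Polarizing
\eqref{eq-norm} gives
\[ g(\phi v,v)=\inner{v\cdot\phi,\,v\cdot u}=|v|^2\inner{\phi,u}=0. \]
Thus $\phi$ is skew as well as orthogonal. It is therefore a complex structure,
and lies on one of the two spheres in $\Lambda^\pm$. The unit sphere of
$u^\perp$ is connected and contains $iu=J\in\Lambda^+$, so all of it lies in
$\Lambda^+$. Since both spaces have dimension $3$, we get $u^\perp=\Lambda^+$,
and $\W^+=\R\,\id\oplus\Lambda^+$.
\end{proof}

\begin{proof}[Proof of \ref{thm-dict}.C]
Both sides are quadratic in $\phi$, so let $|\phi|=1$. By (A), $\phi$ is a
rotation. Hence $\phi^*\omega$ is the self-dual form of the complex structure
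$I=\phi^{-1}J\phi$, that is, $\phi^*\omega=e\wedge Ie+e'\wedge Ie'$ for an
orthonormal basis $e,Ie,e',Ie'$. By (B), the relation $\phi I=J\phi$ reads
$(Iv)\cdot\phi=i\,v\cdot\phi$. Therefore
\[ (\phi^*\omega)\cdot\phi=i\,e\cdot e\cdot\phi+i\,e'\cdot e'\cdot\phi=-2i\phi, \]
and \eqref{eq-square} gives $\sigma(\phi)=\frac14\phi^*\omega$.
\end{proof}

\section{Geometry}

If $\phi\neq0$ and $\sigma(\phi)=\alpha$, then \ref{thm-dict}.C says that the
conformal map $\frac12\phi$ pulls $\omega$ back to $\alpha$. Equivalently,
\begin{equation}\label{eq-iso}
 \tfrac12\phi:(\TM,h_\alpha,I_\alpha)\longrightarrow(\TM,g,J)
 \quad\text{is a complex-linear isometry.}
\end{equation}
We use this twice, first for Chern classes and then for connections.

\begin{lemma}\label{lem-lift}
Suppose $H^2(M;\Z)$ is free of $2$-torsion. A nowhere-zero self-dual form
$\alpha$ is the square of a spinor field exactly when
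$c_1(\alpha)=c_1(\omega)$. That spinor field is unique up to gauge.
\end{lemma}

\begin{proof}
The endomorphism $i\alpha$ of $\W^+$ is Hermitian, traceless and nowhere zero,
so its eigenvalues are $\pm\lambda$ with $\lambda>0$. Let $L_\alpha$ be its
$\lambda$-eigenline bundle. By \eqref{eq-square}, the solutions of
$\sigma(\phi)=\alpha$ form the circle bundle $|\phi|^2=2\lambda$ of $L_\alpha$.
Thus a global solution exists exactly when $c_1(L_\alpha)=0$, and any two differ
by a map $M\to S^1$.

By \eqref{eq-iso}, every nonzero element of $L_\alpha$ is an isomorphism
intertwining $I_\alpha$ with $J$. So evaluation defines an isomorphism of
complex bundles
\[ L_\alpha\otimes_\C(\TM,I_\alpha)\longrightarrow(\TM,J),
   \qquad \phi\otimes v\longmapsto\phi(v). \]
Hence $2c_1(L_\alpha)+c_1(\alpha)=c_1(\omega)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-kahler}]
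Fix a nowhere-zero $\phi$ and let $\alpha=\sigma(\phi)$. By \eqref{eq-iso}, the
rule $\tn\mapsto\nabla'=\phi^{-1}\tn\phi$ is a bijection from the admissible
connections to those preserving $h_\alpha$ and $I_\alpha$. We have
\[ (\bn_X\phi)(Y)=\phi(\nabla'_XY-\nabla_XY). \]
As $\nabla$ is torsion-free, \eqref{eq-symm} says that $\nabla'$ is
torsion-free, that is, that $\nabla'$ is the Levi-Civita connection of
$h_\alpha$. So $\phi$ belongs to exactly one pair satisfying \eqref{eq-symm} if
$\alpha$ is K\"ahler, and to none otherwise.

Gauge transformations change neither $\alpha$ nor $\nabla'$. The gauge classes
of pairs are therefore the gauge classes of nowhere-zero spinor fields with
K\"ahler square, and Lemma~\ref{lem-lift} concludes.
\end{proof}

\begin{remark}
We have not used compactness. For arbitrary $H^2(M;\Z)$, the same proof gives
the bijection with the condition $c_1(\alpha)=c_1(\omega)$ replaced by
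$c_1(L_\alpha)=0$.
\end{remark}

\bigskip

Both main theorems are now proved. We finish with the symplectic results of
\cite{S2}, which also follow from \eqref{eq-norm}.

A unitary connection $A$ on $\det\W^\pm$ induces unitary connections $\bn^A$ on
$\W^+$ and $\tn^A$ on $\W^-$. They satisfy the Leibniz rule for Clifford
multiplication, which is \eqref{eq-leibniz}. Replacing $A$ by $A+2i\theta$ adds
$i\theta$ to each of them. For a fixed $\phi$, put
$\B^A(X,Y)=Y\cdot\bn^A_X\phi$. Denote its symmetric and skew parts by
$\Sym\B^A$ and $\Alt\B^A$. Its trace is the Dirac operator $\D^A\phi$.

\begin{theorem}[{\cite[Theorems 3.7 and 3.8]{S2}}]\label{thm-line}
Let $\phi$ be nowhere zero, and set
$\xi=-\frac{4}{15}|\phi|^{-2}\,d^*\sigma(\phi)$. There is a connection $A_0$
such that the pointwise norms of
\[ \B^A,\qquad \Sym\B^A,\qquad \Alt\B^A,\qquad \D^A\phi \]
have as their unique minimizers, respectively,
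\[ A_0,\qquad A_0-3i\xi,\qquad A_0+5i\xi,\qquad A_0+15i\xi. \]
The last of these has $\D^A\phi=0$. In particular, any two of the four agree
exactly when $\sigma(\phi)$ is symplectic.
\end{theorem}

\begin{proof}
Polarizing \eqref{eq-norm} in both variables gives
\begin{equation}\label{eq-polar}
 \inner{v\cdot\psi,\,w\cdot\chi}+\inner{w\cdot\psi,\,v\cdot\chi}
 =2\,g(v,w)\inner{\psi,\chi}.
\end{equation}
Take an orthonormal basis $\{e_j\}$ and write $\psi_j=\bn^A_{e_j}\phi$. By
\eqref{eq-norm}, $|\B^A|^2=4|\bn^A\phi|^2$. By \eqref{eq-polar}, the inner
product of $\B^A$ with its transpose is
\[ \textstyle\sum_{j,k}\inner{e_k\cdot\psi_j,\,e_j\cdot\psi_k}
   =2|\bn^A\phi|^2-|\D^A\phi|^2. \]
Hence the four squared norms all have the form
$a|\bn^A\phi|^2+b|\D^A\phi|^2$, with
\begin{equation}\label{eq-ab}
 (a,b)=(4,0),\quad(3,-\tfrac12),\quad(1,\tfrac12),\quad(0,1).
\end{equation}

Replacing $A$ by $A+2i\theta$ adds $|\phi|^2\theta$ to the $1$-form
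$\inner{\bn^A\phi,i\phi}$. Let $A_0$ be the connection for which this $1$-form
vanishes. By \ref{thm-dict}.C,
$4\sigma(\phi)(v,w)=\inner{v\cdot i\phi,\,w\cdot\phi}$. Differentiating with
$A=A_0$, and applying \eqref{eq-polar} to the sum, we find
\[ 4\,d^*\sigma(\phi)(w)
   =-\inner{i\D^{A_0}\phi,\,w\cdot\phi}
    -\textstyle\sum_j\inner{e_j\cdot i\phi,\,w\cdot\psi_j}
   =2\inner{\D^{A_0}\phi,\,iw\cdot\phi}. \]
Since $w\mapsto iw\cdot\phi$ is a conformal isomorphism of ratio $|\phi|$, this
means that $\D^{A_0}\phi=-i\tau\cdot\phi$, where
$\tau=-2|\phi|^{-2}d^*\sigma(\phi)=\frac{15}{2}\xi$. (This is the Dirac formula
of \cite[\S3]{S1} at $A_0$.) So, for $A=A_0+2i\theta$,
\[ |\bn^A\phi|^2=|\bn^{A_0}\phi|^2+|\phi|^2|\theta|^2,\qquad
   |\D^A\phi|^2=|\phi|^2|\theta-\tau|^2. \]
We are left to minimize $a|\theta|^2+b|\theta-\tau|^2$. As $a+b>0$, the unique
minimum is at $\theta=\frac{b}{a+b}\tau$, and \eqref{eq-ab} gives
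$2\theta=0,\ -3\xi,\ 5\xi,\ 15\xi$. Finally, $\sigma(\phi)$ is self-dual and
nondegenerate, so it is symplectic exactly when $d^*\sigma(\phi)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-symp}]
The summands $\Lambda^\pm$ of $\mathfrak{so}(\TM)$ are commuting copies of
$\mathfrak{so}(3)$. So a metric connection agrees with $\nabla$ on $\Lambda^-$
exactly when it differs from $\nabla$ by a $\Lambda^+$-valued $1$-form. Each
$\tn^A$ is admissible and has this property, because \eqref{eq-leibniz} with
$\phi=u$ gives $\tn^A-\nabla=\bn^Au$, which takes values in
$u^\perp=\Lambda^+$. Any other admissible connection with this property differs
from $\tn^A$ by a $\Lambda^+$-valued form commuting with $J$, hence by some
$\theta J$. It is then $\tn^{A+2i\theta}$.

The connections in the corollary are thus precisely the $\tn^A$. For $\phi=u$,
we have $\sigma(\phi)=\frac14\omega$ and $\B^A=\tn^A-\nabla$, while
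$2\Alt\B^A$ is the torsion of $\tn^A$. Now apply Theorem~\ref{thm-line}.
\end{proof}

\end{document}
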